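\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Normal}{\mathcal{N}}
\newcommand{\lb}{\bar{\lambda}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\begin{center}
{\bf\Large A Short Proof of the $\ell_1$ Tolerant Testing Rates}

\vspace{.15in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A tolerant test decides whether the data depart from a model by more than a
stated allowance. For the Gaussian sequence model under the $\ell_1$ norm,
Kania, Manole, Wasserman and Balakrishnan showed that the critical separation
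passes through three regimes as the allowance grows, and that a plug-in test
attains it up to logarithmic factors. Their lower bound relies on linear
programming duality and on extremal properties of polynomials. We give a short,
self-contained proof that uses neither. The least favorable priors are written
down explicitly, and the main estimate is that a second difference of a smooth
function is quadratic in the step size. The proof covers every dimension and
every tolerance, and the lower bound it gives is sharp up to constants.
\end{abstract}

\setcounter{tocdepth}{1}
\renewcommand{\contentsname}{\normalsize Table of contents}
\tableofcontents

\section{Introduction}\label{sec:intro}

A scientific model rarely predicts the distribution of the data exactly. Given
enough observations, a goodness-of-fit test will detect even harmless errors of
calibration or simulation. One would rather reject the model only when the
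discrepancy exceeds an allowance fixed in advance. This is the aim of
\emph{tolerant testing} \citep{ingster2001,parnas2006}.

A basic instance is the Gaussian sequence model. We observe
$X\sim P_v=\Normal(v,\sigma^2 I_d)$, with $v\in\R^d$ unknown, and test
\begin{equation}\label{eq:problem}
H_0:\norm{v}_1\le\epsilon_0\quad\text{versus}\quad H_1:\norm{v}_1\ge\epsilon_1 .
\end{equation}
The main theorem of \citet{kania2025} determines, up to logarithmic factors,
the smallest gap $\epsilon_1-\epsilon_0$ at which these hypotheses can be told
apart. Most of its difficulty lies in the lower bound. That bound requires two
priors with many common moments, one of which has a much smaller first absolute
moment than the other. We show that such priors can be constructed in a few
lines, and we deduce the whole theorem by elementary means.

\paragraph*{Outline}
Section~\ref{sec:overview} describes the result and the idea of the proof, and
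Section~\ref{sec:framework} gives the definitions. Section~\ref{sec:gs} states
the theorem, constructs the priors and derives the lower bound. Two routine
calculations that complete the proof appear in Appendices~\ref{app:upper}
and~\ref{app:tv}. Sections~\ref{sec:log} and~\ref{sec:discussion} and
Appendix~\ref{app:sharp} contain further results, which the proof does not use.

\paragraph*{Notation}
The relation $x\lesssim y$ means $x\le Cy$, where $C$ depends only on the error
levels $\alpha$ and $\beta$, and $x\asymp y$ means $x\lesssim y\lesssim x$.
Minimum and maximum are denoted by $\wedge$ and $\vee$, and the positive and
negative parts of a function $g$ by $g_+$ and $g_-$. The point mass at $x$ is
$\delta_x$. The variable $Z$ is standard normal, has density $\varphi$, and is
independent of all other variables. Logarithms are natural.

\subsection{Overview of main results}\label{sec:overview}

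The result that we reprove is Theorem 3.1 of \citet{kania2025}.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:informal}
Write $\lambda=\epsilon_0/\sigma$. Up to logarithmic factors in $d$, the
smallest detectable gap in \eqref{eq:problem} is
\[
\epsilon_1-\epsilon_0\asymp\sigma\cdot
\left\{\begin{array}{lll}
d^{3/4}, & \text{if } 0\le\lambda\lesssim\sqrt d,
  & \text{(Free tolerance regime)}\\[1ex]
\sqrt{d\lambda}, & \text{if } \sqrt d\lesssim\lambda\lesssim d,
  & \text{(Interpolation regime)}\\[1ex]
d, & \text{if } \lambda\asymp d,
  & \text{(Functional estimation regime)}
\end{array}\right.
\]
and a test that rejects for large values of $\norm{X}_1$ attains it.
\end{theorem}

Our lower bound starts from the priors used for a simple null, namely
$\delta_0$ and $\frac12(\delta_a+\delta_{-a})$. Their first absolute moments
differ by $a$. Their characteristic functions differ by $1-\cos(at)$, which is
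only of order $a^2$ on $[-1,1]$. We cancel this difference exactly by adding to
each prior a piece whose mass and first absolute moment are $O(a^2)$. The null
prior then has size $O(a^2)$, while the alternative still has size of order
$a$. This accounts for the square root in the interpolation regime. Finally,
the map $y\mapsto\sin(y/L)$ turns equality of characteristic functions on
$[-1,1]$ into equality of the first $L$ moments.

The three regimes correspond to $a$ ranging from order $d^{-1/4}$ to a small
constant, so one calculation handles all of them. The proof uses only Fourier
inversion for Schwartz functions, Taylor's formula, and the inequalities of
Jensen, Markov, Chebyshev and Pinsker.

\subsection{Related Work}

The free tolerance regime is due to \citet{ingster2001}, as is the analysis of
the plug-in test through its mean and variance. \citet{kania2025} extended that
analysis to larger tolerances. Our upper bound is their argument, shortened by
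one use of Jensen's inequality.

To our knowledge, the only earlier proof of the full lower bound is that of
\citet{kania2025}, which treats the regimes separately. In the functional
estimation regime it follows \citet{lepski1999}, \citet{cai2011} and
\citet{wu2016}: moment matching is dual to polynomial approximation, and
Bernstein's theorem gives the error of the best approximation to $|x|$. In the
interpolation regime it rests on a constrained moment-matching bound of
\citet{canonne2022}. That bound is proved by establishing strong duality for an
infinite-dimensional linear program, and then using Bernstein-type derivative
inequalities to show that no polynomial of low degree fits inside a narrow
wedge. Lemma~\ref{lem:priors} below replaces both arguments. We keep the
standard outer steps, which are the method of two fuzzy hypotheses
\citep{tsybakov2009} and the expansion of a chi-squared divergence in moments
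\citep{ingster2003,cai2011}.

Priors with matching characteristic functions have been used in other problems,
notably in estimating an empirical null \citep{cai2010,kotekal2024}. The
construction closest to ours is that of \citet{diakonikolas2026} for mean-shift
contamination. They apply a smooth frequency window to a difference of two
point masses and absorb the result into the contamination. We apply the same
device to a second difference, and use the resulting factor $a^2$ to control
the $\ell_1$ norm under the null. \citet{wang2026} also obtain moment-matching
priors by working with characteristic functions. The sine substitution is the
classical passage between trigonometric and algebraic polynomials. The test in
Appendix~\ref{app:sharp} is built from unbiased estimators of cosines, as in
\citet{lepski1999} and \citet{carpentier2019}.

\section{The minimax framework}\label{sec:framework}

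Fix $\alpha,\beta>0$ such that $\gamma=1-\alpha-\beta>0$. A test
$\psi:\R^d\to\{0,1\}$ is called \emph{valid} and \emph{powerful},
respectively, if
\[
\sup_{\norm{v}_1\le\epsilon_0}P_v(\psi=1)\le\alpha
\qquad\text{and}\qquad
\sup_{\norm{v}_1\ge\epsilon_1}P_v(\psi=0)<\beta .
\]
The \emph{critical separation} is the infimum of the gaps
$\epsilon_1-\epsilon_0\ge0$ for which some test has both properties. A powerful
test stays powerful when $\epsilon_1$ increases. Hence any gap for which no
such test exists is a lower bound on the critical separation.

Dividing $X$ by $\sigma$ shows that the critical separation has the form
$\sigma\cdot s_d(\lambda)$, where $\lambda=\epsilon_0/\sigma$. From now on we
therefore take $\sigma=1$ and $\epsilon_0=\lambda$.

\section{The Gaussian sequence model}\label{sec:gs}

Let $T(X)=\norm{X}_1-d\,E|Z|$, and let $q_{1-\alpha}(T,P_v)$ be its $1-\alpha$
quantile under $P_v$. The \emph{plug-in test} rejects when
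\begin{equation}\label{eq:plugin}
T(X)\ge\sup_{\norm{v}_1\le\lambda}q_{1-\alpha}(T,P_v).
\end{equation}
To treat the regimes together, we clip the tolerance to $[\sqrt d,d]$ and
define
\begin{equation}\label{eq:params}
\lb=(\lambda\vee\sqrt d)\wedge d,\qquad
L=1+\bigl\lfloor\log(\lb^2/d)\bigr\rfloor,\qquad
D=\frac{d}{\sqrt L},\qquad
\rho=\sqrt{D\,(\lb\wedge D)} .
\end{equation}
Note that $1\le L\le\log(ed)$ and $\lb\wedge D\le\rho\le D$.

\begin{theorem}\label{thm:main}
There are constants $c,C>0$, depending only on $\alpha$ and $\beta$, such that
for all $d\ge1$ and $\lambda\ge0$,
\[
c\,\sqrt{d\lb/L}\;\le\;c\,\rho\;\le\;s_d(\lambda)\;\le\;C\sqrt{d\lb}.
\]
The upper bound is attained by the plug-in test \eqref{eq:plugin}.
\end{theorem}

In the three regimes of Theorem~\ref{thm:informal}, $\sqrt{d\lb}$ is of order
$d^{3/4}$, $\sqrt{d\lambda}$ and $d$. The two sides differ by a factor of order
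at most $\sqrt{\log(ed)}$, and by a constant in the free tolerance regime. The
explicit logarithmic factors of \citet{kania2025} are also retained: for
$\sqrt d\lesssim\lambda\lesssim d/\sqrt{\log d}$, we have
$\rho\gtrsim(d\lambda/\sqrt{\log d})^{1/2}$, which is their lower bound.

The first inequality in the theorem holds because $\lb\wedge D\ge\lb/\sqrt L$.
Section~\ref{sec:upper} gives the third, and Section~\ref{sec:lower} gives the
second.

\subsection{Upper bound via the plug-in test}\label{sec:upper}

The standard deviation of $T$ is at most $\sqrt d$, and its mean under the null
is at most $\lambda$. By convexity, for a given value of $\norm{v}_1$ the mean
is smallest when all coordinates have the same magnitude. This reduces the
analysis to a function of one variable, and yields the next lemma. Its proof is
in Appendix~\ref{app:upper}.

\begin{lemma}\label{lem:upper}
The plug-in test is valid. It is powerful whenever
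$\epsilon_1-\lambda\ge C\sqrt{d\lb}$, where $C$ depends only on $\alpha$ and
$\beta$.
\end{lemma}

\subsection{Lower bound via explicit priors}\label{sec:lower}

\subsubsection{Matching characteristic functions}

\begin{lemma}\label{lem:priors}
There is an absolute constant $A\ge1$ such that, for every $a\in(0,1]$, there
are random variables $Y_0$ and $Y_1$ whose characteristic functions agree on
$[-1,1]$ and which satisfy
\begin{equation}\label{eq:sizes}
P(Y_0\ne0)\le Aa^2,\qquad E|Y_0|\le Aa^2,\qquad P(|Y_1|\ne a)\le Aa^2 .
\end{equation}
\end{lemma}

\begin{proof}
Fix a real, even, compactly supported $C^\infty$ function that equals $1$ on
$[-1,1]$. Its inverse Fourier transform $K$ is a real Schwartz function with
$\int e^{itx}K(x)\,dx=1$ for $|t|\le1$. The second difference
\[
g(x)=\tfrac12K(x+a)+\tfrac12K(x-a)-K(x)
\]
therefore satisfies
\begin{equation}\label{eq:ghat}
\int e^{itx}g(x)\,dx=\cos(at)-1\qquad\text{for }|t|\le1 .
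\end{equation}
By Taylor's formula, $|g(x)|\le a^2\sup_{|y-x|\le1}|K''(y)|$. Since $K''$
decays faster than any power, $\int(1+|x|)\,|g(x)|\,dx\le Aa^2$ for an absolute
constant $A\ge1$. Taking $t=0$ in \eqref{eq:ghat} shows that $g_+$ and $g_-$
have the same integral $m$. Let
\[
Y_0\sim\frac{\delta_0+g_+(x)\,dx}{1+m},
\qquad
Y_1\sim\frac{\frac12\delta_a+\frac12\delta_{-a}+g_-(x)\,dx}{1+m}.
\]
The characteristic functions agree on $[-1,1]$ by \eqref{eq:ghat}, and the
bound on $\int(1+|x|)\,|g|$ gives \eqref{eq:sizes}.
\end{proof}

\subsubsection{From characteristic functions to moments}

The coordinates of $v$ will be independent copies of the bounded variables
\begin{equation}\label{eq:fold}
U_j=\frac{\sqrt L}{5}\,\sin\Bigl(\frac{Y_j}{L}\Bigr),\qquad j=0,1 .
\end{equation}
For $k\le L$, the function $\sin^k(y/L)$ is a linear combination of
exponentials $e^{ity}$ with $|t|\le1$. Hence, for the pair in
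Lemma~\ref{lem:priors}, $U_0$ and $U_1$ have the same first $L$ moments. The
usual chi-squared expansion, carried out in Appendix~\ref{app:tv}, then shows
that they are hard to distinguish in Gaussian noise.

\begin{lemma}\label{lem:tv}
Let $Y_0,Y_1$ be any random variables satisfying \eqref{eq:sizes} with
$Aa^2\le1/2$, and suppose that $U_0$ and $U_1$ in \eqref{eq:fold} have the same
first $L$ moments. Let $Q_j$ be the law of $U_j+Z$. Then, for all $n\ge1$,
\[
\TV\bigl(Q_0^{\otimes n},Q_1^{\otimes n}\bigr)\le Aa^2e^{-L}\sqrt n .
\]
\end{lemma}

\subsubsection{Lower bound for all three regimes}

We now prove that $s_d(\lambda)\ge c\rho$. If $d=1$, then $\rho=1$. The laws
$\Normal(\lambda,1)$ and $\Normal(\lambda+\gamma,1)$ are within $\gamma/2$ in
total variation, so $s_1(\lambda)\ge\gamma$. Assume from now on that $d\ge2$,
and set
\[
\kappa=\frac{\gamma}{20A},\qquad a=\frac{\kappa\rho}{D},
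\qquad\text{so that}\qquad
a\le\kappa,\quad Aa^2\le\tfrac12,\quad a^2D=\kappa^2(\lb\wedge D).
\]
We choose $Y_0$, $Y_1$ and a number $r$ as follows.
\begin{itemize}
\item If $\lambda\ge\sqrt d$, take $Y_0,Y_1$ from Lemma~\ref{lem:priors}, and
let $r=\kappa(\lb\wedge D)/80$.
\item If $\lambda<\sqrt d$, then $L=1$ and only the means have to match. Take
$Y_0=0$, $Y_1$ uniform on $\{-a,a\}$, and $r=0$.
\end{itemize}
In both cases Lemma~\ref{lem:tv} applies, $r\le\lambda$, and
$r\le\kappa\rho/80$. Under the prior $\Pi_j$, let $v_1,\dots,v_{d-1}$ be
independent copies of $U_j$, and let $v_d=\lambda-r$. The last coordinate uses
up the part of the tolerance that the others do not need.

\emph{The null prior.}
If $\lambda<\sqrt d$, then $\norm{v}_1=\lambda$ under $\Pi_0$. Otherwise,
$|\sin y|\le|y|$ and \eqref{eq:sizes} give
$E\sum_{i<d}|v_i|\le Aa^2D/5=16A\kappa r$, and we apply Markov's inequality. In
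both cases,
\begin{equation}\label{eq:null}
\Pi_0\bigl(\norm{v}_1>\lambda\bigr)\le16A\kappa .
\end{equation}

\emph{The alternative prior.}
Since $\sin y\ge y/2$ on $[0,1]$, we have $|U_1|\ge a/(10\sqrt L)$ except with
probability at most $Aa^2\le A\kappa$. By Markov's inequality, with probability
at least $1-2A\kappa$ this bound holds for at least $(d-1)/2\ge d/4$ of the
random coordinates. These contribute at least $aD/40=\kappa\rho/40$ to the
norm. As $r\le\kappa\rho/80$,
\begin{equation}\label{eq:alt}
\Pi_1\bigl(\norm{v}_1<\lambda+\kappa\rho/80\bigr)\le2A\kappa .
\end{equation}

\emph{The distance between the mixtures.}
Under $\Pi_j$, the law of $X$ is
$Q_j^{\otimes(d-1)}\otimes\Normal(\lambda-r,1)$. By Lemma~\ref{lem:tv}, the
total variation distance between these two laws is at most
\begin{equation}\label{eq:close}
Aa^2e^{-L}\sqrt d\;\le\;A\kappa^2\cdot\frac{\lb}{\sqrt d}\cdot\sqrt L\cdot e^{-L}
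\;\le\;A\kappa ,
\end{equation}
because $\lb/\sqrt d$ and $\sqrt L$ are both at most $e^{L/2}$.

By \eqref{eq:null} and \eqref{eq:close}, a valid test rejects under $\Pi_1$
with probability at most $\alpha+17A\kappa$. By \eqref{eq:alt}, a test that is
powerful for $\epsilon_1=\lambda+\kappa\rho/80$ rejects under $\Pi_1$ with
probability at least $1-\beta-2A\kappa$. No test does both, since
$19A\kappa<\gamma$. Thus $s_d(\lambda)\ge\kappa\rho/80$, which proves
Theorem~\ref{thm:main}. \qed

\subsection{Sharpness of the logarithmic factor}\label{sec:log}

No other choice of priors can improve the lower bound by more than a constant.
The reason is that a variant of the plug-in test, analyzed in
Appendix~\ref{app:sharp}, matches it.

\begin{proposition}\label{prop:sharp}
For all $d\ge1$ and $\lambda\ge0$, we have $s_d(\lambda)\asymp\rho$.
\end{proposition}

In particular, for $\sqrt d\le\lambda\le d/\sqrt{\log(ed)}$, the critical
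separation is of exact order $\sqrt{d\lambda}/\log^{1/4}(e\lambda^2/d)$. For
all larger $\lambda$, it is of order $d/\sqrt{\log(ed)}$.

\section{Discussion}\label{sec:discussion}

We have derived the $\ell_1$ tolerant testing rates by making a correction of
size $O(a^2)$ to the priors for a simple null. The same construction gives
constrained moment-matching bounds that do not refer to the Gaussian model.

Let $1\le p<2$, let $L\ge1$ be any integer, and let $0<\epsilon\le1/(2L)$.
After enlarging $A$, the proof of Lemma~\ref{lem:priors} also gives
$E|Y_0|^p\le Aa^2$. Take $a^2=(\epsilon L)^p/A$, so that $P(|Y_1|=a)\ge1/2$.
The variables $S_j=\sin(Y_j/L)$ lie in $[-1,1]$, have the same first $L$
moments, and satisfy
\[
\bigl(E|S_0|^p\bigr)^{1/p}\le\epsilon,
\qquad
\bigl(E|S_1|^p\bigr)^{1/p}\ge\frac{a}{4L}
=\frac{1}{4\sqrt A}\cdot\frac{\epsilon^{p/2}}{L^{1-p/2}} .
\]
For $p=1$, this is the bound that \citet{kania2025} take from
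\citet{canonne2022}. For $1<p<2$, it proves the first case of the conjecture in
Appendix C.8 of \citet{kania2025}. We do not address the case $p>2$.

\appendix

\begin{center}
{\large\bf SUPPLEMENTARY MATERIAL}
\end{center}

\section{Upper bound on the critical separation}\label{app:upper}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
The test is valid because $T$ has a continuous distribution under every $P_v$.

\textbf{Mean and variance.}
Let $h(u)=E|u+Z|-E|Z|$. This function is even and convex, with $h(0)=h'(0)=0$
and $h''=2\varphi$. Hence $h(u)\ge\varphi(1)(|u|\wedge1)^2\ge(|u|\wedge1)^2/9$.
Jensen's inequality and the triangle inequality give $|u|-1\le h(u)\le|u|$.
Therefore
\begin{equation}\label{eq:h}
0\le|u|-h(u)\le|u|\wedge1\le3\sqrt{h(u)\wedge1}.
\end{equation}
We have $E_vT=\sum_ih(|v_i|)$ and $\Var|X_i|\le\Var X_i=1$. By convexity and
independence,
\[
d\,h(\norm{v}_1/d)\le E_vT\le\norm{v}_1
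\qquad\text{and}\qquad
\Var_vT\le d .
\]

\textbf{Power.}
Let $B=\alpha^{-1/2}+(\beta/2)^{-1/2}$. By Chebyshev's inequality, the
threshold in \eqref{eq:plugin} is at most $\lambda+\sqrt{d/\alpha}$. Suppose
that the test accepts under $P_v$ with probability greater than $\beta/2$.
Chebyshev's inequality then forces
$d\,h(\norm{v}_1/d)\le E_vT\le\lambda+B\sqrt d$. Applying \eqref{eq:h} at
$u=\norm{v}_1/d$ and multiplying by $d$, we get
\[
\norm{v}_1-\lambda
\le B\sqrt d+3\sqrt{d\,\bigl((\lambda+B\sqrt d)\wedge d\bigr)}
\le\bigl(B+3\sqrt{1+B}\bigr)\sqrt{d\lb}.
\]
The lemma thus holds with any $C>B+3\sqrt{1+B}$.
\end{proof}

\section{Bounding the distance between the mixtures}\label{app:tv}

\begin{proof}[Proof of Lemma~\ref{lem:tv}]
Let $\Delta_k=EU_1^k-EU_0^k$, which vanishes for $k\le L$. By \eqref{eq:sizes},
we have $E\sin^2(Y_0/L)\le Aa^2$ and $E\sin^2(Y_1/L)\le a^2+Aa^2$. Since
$|\sin|^k\le\sin^2$ for $k\ge2$,
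\[
|\Delta_k|\le3Aa^2\,(\sqrt L/5)^k\qquad\text{for }k>L .
\]
The density of $Q_j$ is $f_j(x)=E\varphi(x-U_j)$, and $f_0\ge\varphi/2$ because
$P(U_0=0)\ge1/2$. The $U_j$ are bounded, so we may integrate the identity
\[
\int\frac{\varphi(x-u)\,\varphi(x-u')}{\varphi(x)}\,dx
=e^{uu'}=\sum_{k\ge0}\frac{(uu')^k}{k!}
\]
term by term against their laws. This gives
\[
\chi^2(Q_1,Q_0)\le2\int\frac{(f_1-f_0)^2}{\varphi}
=2\sum_{k>L}\frac{\Delta_k^2}{k!}
\le\frac{18A^2a^4}{25^{L+1}}\sum_{k\ge0}\frac{L^k}{k!}
\le A^2a^4e^{-2L},
\]
where the last step uses $e^3<25$. The claim follows from Pinsker's inequality
$\TV\le\sqrt{\KL/2}$, the additivity of $\KL$ over products, and the bound
$\KL\le\chi^2$ \citep[Section~2.4]{tsybakov2009}.
\end{proof}

\section{A test that attains the lower bound}\label{app:sharp}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
By Theorem~\ref{thm:main}, it suffices to show that $s_d(\lambda)\lesssim\rho$.
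We follow Appendix~\ref{app:upper}, with a statistic whose mean smooths the
absolute value at scale $1/\tau$, where $\tau=\sqrt L$.

\textbf{The statistic.}
Let $W$ have density $w(x)$ proportional to $(\sin(x/8)/x)^4$. Then $W$ is
symmetric, $E|W|<\infty$, and $w$ is continuous and positive on $[-1,1]$. The
characteristic function $\omega$ of $W$ is a multiple of the fourfold
convolution of the indicator of $[-1/8,1/8]$, so it vanishes outside
$[-1/2,1/2]$. The function $\tilde h(u)=E|u+W|-E|W|$ is even, convex and
$1$-Lipschitz, with $\tilde h''=2w$. The argument for \eqref{eq:h} gives an
absolute constant $C_0$ such that
\begin{equation}\label{eq:htilde}
0\le|u|-\tilde h(u)\le|u|\wedge E|W|\le C_0\sqrt{\tilde h(u)\wedge1}.
\end{equation}
Put $H(u)=\tilde h(\tau u)/\tau$. The formula
$|x|=\frac2\pi\int_0^\infty t^{-2}(1-\cos tx)\,dt$ shows that
\[
H(u)=\frac2\pi\int_0^{\tau/2}\omega(t/\tau)\,\frac{1-\cos tu}{t^2}\,dt .
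\]
Define $\tilde T(X)=\sum_iF(X_i)$, where
\[
F(x)=H(x)-\frac2\pi\int_0^{\tau/2}\omega(t/\tau)\,
\frac{e^{t^2/2}-1}{t^2}\,\cos(tx)\,dt .
\]

\textbf{Mean and variance.}
Since $E\cos(t(u+Z))=e^{-t^2/2}\cos(tu)$, we have $EF(u+Z)=H(u)$. Since
$|\omega|\le1$ and $e^y-1\le ye^y$, the Lipschitz constant of $F$ is at most
\[
M=1+\int_0^{\tau/2}te^{t^2/2}\,dt=e^{L/8}.
\]
Hence $\Var F(X_i)\le E(F(X_i)-F(v_i))^2\le M^2$. Using convexity and
$D=d/\tau$, we obtain
\[
D\,\tilde h(\norm{v}_1/D)\le E_v\tilde T\le\norm{v}_1
\qquad\text{and}\qquad
\Var_v\tilde T\le M^2d .
\]

\textbf{Power.}
By Chebyshev's inequality, the test that rejects when
$\tilde T\ge\lambda+M\sqrt{d/\alpha}$ is valid. If it accepts under $P_v$ with
probability greater than $\beta/2$, then $E_v\tilde T\le\lambda+BM\sqrt d$,
with $B$ as in Appendix~\ref{app:upper}. Applying \eqref{eq:htilde} at
$u=\norm{v}_1/D$ gives
\begin{equation}\label{eq:final}
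\norm{v}_1-\lambda\le BM\sqrt d
+C_0\sqrt{D\,\bigl((\lambda+BM\sqrt d)\wedge D\bigr)} .
\end{equation}
By \eqref{eq:params}, $e^L\le e\lb^2/d$. Since $\sqrt d\le\lb\le d$ and
$D\ge d/\sqrt{\log(ed)}$, it follows that
\[
M\sqrt d\le2\lb^{1/4}d^{3/8}\le2\,(\lb\wedge d^{5/8})
\lesssim\lb\wedge D\le\rho .
\]
Also, $\lambda\wedge D\le\lb\wedge D$. The right-hand side of \eqref{eq:final}
is therefore $\lesssim\rho$, as required.
\end{proof}

\end{document}
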